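\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\CD}{\mathcal C_{\mathrm D}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\Pl}{\mathrm{Planar}}

\begin{document}
\title{Excluded minors for infinite graphs beyond compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Georgakopoulos' characterisation of the countable graphs embeddable into a compact surface by replacing planarity with any property defined by finite excluded minors. We prove his conjecture on nested unions of such properties when the excluded minors have bounded tree-width, and show that in general it is equivalent to the well-quasi-ordering of the minor-closed classes of finite graphs.
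\end{abstract}

\section{Introduction}

The purpose of this paper is to generalise a theorem of Georgakopoulos \cite{Geo}, by which the class $\Sigma$ of countable graphs embeddable into a compact surface has eight excluded minors. He also showed that $G\in\Sigma$ exactly when $G$ has a \emph{finitary decomposition} into planar pieces, that is, when $G$ is a union of finitely many planar subgraphs with finite pairwise intersections.

A class is \emph{co-finite} if it is defined by excluding finite minors, and \emph{good} if it is defined by excluding finitely many, possibly infinite, minors. Let $\CD$ be the class of graphs with a finitary decomposition into pieces from $\cc$. It is asked in \cite[\S 10]{Geo} whether $\CD$ is good for every co-finite $\cc$. We prove this and identify the excluded minors.

For a finite graph $F$ and $S\subseteq V(F)$, let $\bigvee_S F$ consist of $\omega$ copies of $F$ identified along $S$. Call $(F,S)$ a \emph{petal}, and $\bigvee_S F$ its \emph{bouquet}, if $S$ is independent, $F-S$ is non-empty and connected, and each vertex of $S$ has a neighbour in $F-S$.

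\begin{theorem}\label{main}
Let $\cc$ be a co-finite class containing $K_2$. A graph, of any cardinality, lies in $\CD$ if and only if it has no bouquet outside $\cc$ as a minor. Moreover, it suffices to exclude finitely many of these bouquets.
\end{theorem}

For $\cc=\Pl$ the eight graphs of \cite{Geo} can be read off in a few lines. For the $K_t$-minor-free graphs we get exactly $t$ excluded minors (Corollary~\ref{lists}). The same method confirms the list suggested in \cite{Geo} for the graphs that become planar after finitely many contractions (Section~\ref{flaws}).

\medskip
Georgakopoulos proposed a much wider generalisation of his theorem. A class of countable graphs is \emph{UNCOF} if it is the union of co-finite classes $\cc_1\subseteq\cc_2\subseteq\cdots$, as $\Sigma$ is. He conjectured that all such classes are good. Our second result reduces this conjecture to a statement about finite graphs.

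\begin{theorem}\label{equiv}
The following are equivalent.
\begin{itemize}
\item[\rm(U)] Every UNCOF class of countable graphs is good.
\item[\rm(W)] The minor-closed classes of finite graphs are well-quasi-ordered by inclusion.
\end{itemize}
\end{theorem}

Statement (W) is a long-standing open problem, see \cite[Problem~1.3]{GeoBQO}. We do not settle it, so the full conjecture remains open. However, our proof gives the following case unconditionally.

\begin{theorem}\label{btw}
Let $\cc_1\subseteq\cc_2\subseteq\cdots$ be classes of countable graphs, each defined by excluding finite minors of tree-width at most $w$, for a fixed $w$. Then $\bigcup_n\cc_n$ is good.
\end{theorem}

The classes $\cc_n$ themselves may have unbounded tree-width. For instance, by a theorem of Robertson \& Seymour \cite{RSKur}, Theorem~\ref{btw} applies with $w=4$ to the graphs whose finite subgraphs have bounded Euler genus.

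Two earlier results are close to Theorem~\ref{equiv}. Paul, Protopapas \& Thilikos \cite{PPT} deduce from (W) that every minor-monotone parameter is governed by finitely many increasing sequences of finite graphs. Georgakopoulos \cite{GeoBQO} proves that the countable rayless graphs are well-quasi-ordered if and only if the finite graphs are better-quasi-ordered, a property implying (W). Our task is to show that a countable graph can contain an increasing sequence of finite minors in only finitely many minimal ways. Rays cannot be avoided here: consider $K_5$ with a pendant ray. We carry this out in Sections~\ref{sets}--\ref{strips}.

\section{Preliminaries}

Graphs are simple, and from Section~\ref{sets} on they are countable. Undefined terms are as in \cite{Die}. A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, and a \emph{branch edge} between the appropriate branch sets for each edge of $H$. We write $H<G$ if there is one. For finite $H$ we take the branch sets to be finite trees. The class of graphs with no minor in $\mathcal X$ is $\Forb(\mathcal X)$.

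Let $K_{<\omega}$ be the disjoint union of all finite cliques. Choosing models greedily shows that
\begin{equation}\label{cliques}
\text{if $K_n<G$ for every $n$, then $K_{<\omega}<G$.}
\end{equation}

A \emph{$k$-rooted marked graph} has a sequence of $k$ roots, not necessarily distinct, and a set of marked vertices. In a model of one such graph in another, the branch set of the $i$th root must contain the $i$th root, and that of a marked vertex must contain a marked vertex. We need the following form of the Graph Minor Theorem.

\begin{theorem}[{\cite[1.7]{GM23}}]\label{GMT}
For every $k$, the finite $k$-rooted marked graphs are well-quasi-ordered by $<$.
\end{theorem}

\begin{theorem}[Thomas \cite{Tho}]\label{Thomas}
For every finite planar graph $H$, the graphs with no $H$ minor, finite or infinite, are well-quasi-ordered by $<$.
\end{theorem}

We use the following standard properties of a well-quasi-order (see e.g.\ \cite{PPT}). Every sequence has a non-decreasing subsequence; we call non-decreasing sequences \emph{chains}. Every subset has a finite \emph{basis}, i.e.\ a finite subset containing an element below each of its members. There is no infinite strictly descending sequence of down-sets. Every down-set is a finite union of \emph{ideals}, i.e.\ directed down-sets.

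A \emph{linkage} is a union of finitely many disjoint, possibly trivial, paths. Their ends are its \emph{terminals}. Two linkages are \emph{equivalent} if they join the same pairs of terminals. The next result is the Unique Linkage Theorem of Robertson \& Seymour \cite{GM21}, in the form given by Kawarabayashi \& Wollan \cite{KW}.

\begin{theorem}\label{ULT}
For every $q$ there is $w(q)$ with the following property. If a finite graph $G$ has a linkage $L$ with at most $q$ paths, and every linkage equivalent to $L$ contains all vertices of $G$, then $G$ has tree-width at most $w(q)$.
\end{theorem}

\section{The excluded minors of $\CD$}

In this section we prove Theorem~\ref{main}. Fix a co-finite class $\cc$ containing $K_2$. Call a class \emph{additive} if it contains the finite graphs, is closed under subgraphs, and contains every graph with a finitary decomposition into its members. Clearly $\CD$ is additive.

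\begin{lemma}\label{closed}
The class $\CD$ is minor-closed.
\end{lemma}
\begin{proof}
We first show that $\CD$ is closed under identifying two vertices $u,v$. As the pieces can be treated separately, we may assume that $u,v$ are non-adjacent vertices of some $G\in\cc$. Let $G'$ be the resulting graph. If $G$ has infinitely many independent $u$--$v$ paths, then each finite subgraph of $G'$ is a minor of $G$, since we can contract a path whose interior avoids it. Thus $G'\in\cc$. Otherwise a finite set separates $u$ from $v$, and the two sides of this separation form a finitary decomposition of $G'$.

Now let $H<G\in\CD$, and let $X$ be the finite set of vertices lying in more than one piece $G_i$ of $G$. Form a minor $H_i$ of $G_i$ by keeping only its intersection with the model of $H$, and contracting each component of its intersection with each branch set. A branch set avoiding $X$ gives one vertex, in a single $H_i$. For the other branch sets, each contracted component meets $X$. Hence $H$ arises from the disjoint union of the $H_i$ by finitely many identifications.
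\end{proof}

The next lemma adapts the critical vertices used in \cite[\S 5]{Geo} for marked graphs on surfaces.

\begin{lemma}\label{crit}
Let $\cd$ be additive, and suppose $G\notin\cd$ has no $K_t$ minor for some $t$. Then there are $G'\subseteq G$ and a finite independent set $D$, contained in one component of $G'$, such that
\begin{itemize}
\item[\rm(i)] $G'-x\in\cd$ for every $x\in D$, and
\item[\rm(ii)] $G'-X\notin\cd$ for every finite set $X$ disjoint from $D$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a vertex $x$ of a graph $G'\notin\cd$ \emph{critical} if $G'-x\in\cd$. Any two critical vertices $x,y$ are joined by infinitely many independent paths. For otherwise $G'$ has a finitary decomposition into a subgraph of $G'-x$, a subgraph of $G'-y$, and possibly the edge $xy$. So $t$ critical vertices would yield a subdivision of $K_t$.

We can therefore choose a subgraph $G'\notin\cd$ of $G$ whose set $D$ of critical vertices has maximum size. Suppose $X$ is a minimal set violating (ii), and let $x\in X$. Then $G'-(X\setminus\{x\})\notin\cd$, and all vertices of $D\cup\{x\}$ are critical in this graph, a contradiction. Finally, delete the finitely many edges inside $D$.
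\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In a finitary decomposition of a bouquet, some piece contains infinitely many of the petals, and hence a copy of the bouquet. By Lemma~\ref{closed}, no graph in $\CD$ has a bouquet outside $\cc$ as a minor.

For the converse, we may assume that $K_t\notin\cc$ for some $t$. Regard a petal $(F,S)$ as rooted at $S$, and call it \emph{bad} if its bouquet is not in $\cc$. By Theorem~\ref{GMT}, the bad petals with $s$ roots have a finite basis $\mathcal B_s$. We show that every $G\notin\CD$ contains the bouquet of a member of $\mathcal B_0\cup\dots\cup\mathcal B_t$ as a minor. Since $(K_t,\emptyset)$ is bad, \eqref{cliques} lets us assume that $G$ excludes some finite clique. Let $G',D$ be given by Lemma~\ref{crit} for $\cd=\CD$. We claim that
\begin{equation}\label{petal}
\text{$G'-X$ contains a bad petal $(F,D)$ for every finite $X$ disjoint from $D$.}
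\end{equation}

Let $G''$ be the subgraph of $G'$ induced by $D$ and those components of $G'-X-D$ that are adjacent to every vertex of $D$. Group the other components according to a vertex of $D$ that they miss. Then (i), (ii) and additivity give $G''\notin\CD$.

The petals with $|D|$ roots that are not bad form a down-set, which is a union of ideals $I_1,\dots,I_r$. Suppose \eqref{petal} fails. For each component $C$ of $G''-D$, the petals $(F,D)$ contained in $G''[C\cup D]$ form a directed family, so they all lie in a single $I_j$. Assign $C$ to this $j$, and let $G_j$ be induced by $D$ and the components assigned to $j$. Any finite subgraph of $G_j$ lies in a union of finitely many petals from $I_j$ meeting only in $D$. This union is a minor of the bouquet of a common upper bound in $I_j$, and so lies in $\cc$. As $\cc$ is co-finite, $G_j\in\cc$. Hence $G''\in\CD$, a contradiction proving \eqref{petal}.

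By \eqref{petal}, $G$ contains infinitely many bad petals with pairwise intersection $D$. If $|D|\le t$, then infinitely many of them lie above the same member of $\mathcal B_{|D|}$, and we are done. Otherwise $G>K_{t,\omega}$, which is the bouquet of a bad petal with $t$ roots.
\end{proof}

\begin{corollary}\label{lists}
\begin{itemize}
\item[\rm(a)] $\Pl_{\mathrm D}$ is defined by excluding $K_{3,\omega}$ and the seven graphs $\bigvee_S K$ with $K\in\{K_5,K_{3,3}\}$ and $|S|\le2$.
\item[\rm(b)] For $t\ge3$, the class $\Forb(K_t)_{\mathrm D}$ is defined by excluding the $t$ graphs $\bigvee_S K_t$ with $0\le|S|<t$. These are pairwise incomparable.
\end{itemize}
\end{corollary}
\begin{proof}
Given a petal $(F,S)$, form $F^+$ by making $S$ a clique. Contracting a few spare petals shows that $\bigvee_S F>\bigvee_S F^+$. So each listed graph is, up to edges inside $S$, a bouquet outside the class in question. Moreover, if $K<F^+$ then $\bigvee_S F>\bigvee_{S'}K$, where $S'$ comprises the vertices whose branch sets meet $S$.

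For (a), consider a non-planar bouquet. If $|S|\ge3$, it has a $K_{3,\omega}$ minor. If $|S|\le2$, then $F^+$ is non-planar, and we take $K\in\{K_5,K_{3,3}\}$ above.

For (b), suppose $K_t<\bigvee_SF$. If $|S|\ge t$, then the bouquet has a $K_{t,\omega}$ minor, and so contains the listed graph with $t-1$ common vertices. Otherwise we take $K=K_t$, since a clique minor of a clique-sum is a minor of a summand. For incomparability, note that $\bigvee_SK_t$ contains neither $K_{|S|+1,\omega}$ nor infinitely many disjoint copies of $K_{t-|S|+1}$ as a minor.
\end{proof}

The graphs in (a) are the graphs $\Sigma_1,\dots,\Sigma_8$ of \cite{Geo}.

\section{Deleting or contracting finitely many edges}\label{flaws}

This section answers two more questions from \cite[\S 10]{Geo}, and is not used later. Let $\cc_{\mathrm E}$, $\cc_{\mathrm{/E}}$ and $\cc_{\mathrm{E/E}}$ comprise the graphs that can be brought into $\cc$ by finitely many edge deletions, contractions, or both, respectively. The planar case of the following was conjectured in \cite{Geo}, where the case of forests is proved.

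\begin{proposition}
Let $\cc=\Forb(H_1,\dots,H_k)$, where the $H_i$ are finite and 2-connected. Then $\cc_{\mathrm{/E}}=\cc_{\mathrm{E/E}}=\Forb(\bigvee_SH_i: i\le k,\ |S|\le1)$.
\end{proposition}
\begin{proof}
Write $G/X$ for the graph obtained by identifying all vertices of $X$. Let $\cd$ comprise the graphs $G$ with $G/X_0\in\cc$ for some finite $X_0$. We then also have $G/X\in\cc$ for each finite $X\supseteq X_0$ that meets every component of $G$ in a connected or empty set. Indeed, $C/(X\cap C)$ is a minor of $G/X_0$ for every component $C$, and a graph is in $\cc$ if its blocks are.

It follows that $\cd\subseteq\cc_{\mathrm{/E}}$. As $X$ can be made to contain any given finite set, it also follows that $\cd$ is additive and that $\cc_{\mathrm{E/E}}\subseteq\cd$. So these three classes coincide.

If $G$ has a model of $\bigvee_SH_i$ with $|S|\le1$, and $X$ is finite, then in some copy of $H_i$ only the branch set of $S$ can meet $X$. Hence $H_i<G/X$, and so $G\notin\cd$.

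Conversely, let $G\notin\cd$. By \eqref{cliques} we may apply Lemma~\ref{crit}. Choose a finite connected set $T\supseteq D$ in $G'$, empty if $D$ is. For every finite $X\supseteq T\setminus D$ disjoint from $D$ we have $(G'-X)/D\notin\cc$. Thus the minor $G'/T$ of $G$ contains infinitely many models of the $H_i$ that share at most the contracted vertex. The pigeonhole principle now yields one of the listed minors.
\end{proof}

In contrast, the description of $\Pl_{\mathrm E}$ suggested in \cite{Geo} cannot hold.

\begin{proposition}
If $\cc\ni K_2$ is co-finite and closed under disjoint unions, then $\CD$ is the class of minors of graphs in $\cc_{\mathrm E}$. In particular, $\Pl_{\mathrm E}$ is not minor-closed.
\end{proposition}
\begin{proof}
We have $\cc_{\mathrm E}\subseteq\CD$, and the latter is minor-closed. Given $G\in\CD$, take disjoint copies of its pieces and join any two copies of the same vertex by an edge. The resulting graph lies in $\cc_{\mathrm E}$ and contracts to $G$. Finally, replacing each edge of $K_5$ by $\omega$ paths of length two gives a graph in $\Pl_{\mathrm D}\setminus\Pl_{\mathrm E}$.
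\end{proof}

\section{Well-quasi-ordering sets of finite graphs}\label{sets}

We turn to Theorems~\ref{equiv} and~\ref{btw}, starting with the easier implication.

\begin{proof}[Proof that (U) implies (W)]
Suppose (W) fails. Every down-set is a finite union of ideals, so by Higman's lemma the ideals of finite graphs are not well-quasi-ordered. Being well-founded, they include an infinite antichain $I_1,I_2,\dots$. Choose a chain $(H_{j,n})_n$ with down-closure $I_j$ such that $H_{j,1}\notin I_i$ for all $i<j$. Let $\widehat H$ be $H$ with an extra vertex joined to all others. Note that $\widehat H<\widehat J$ if and only if $H<J$, because $\widehat H-v$ contains $H$ for every $v$.

The class $\cc=\bigcup_n\Forb(\widehat H_{j,n}:j\ge1)$ is UNCOF. It does not contain the disjoint union $G_j$ of $\widehat H_{j,1},\widehat H_{j,2},\dots$, for any $j$. If $\cc$ is good, then some $X\notin\cc$ is a minor of both $G_a$ and $G_b$, where $a<b$. For each $n$ there is $j(n)$ with $\widehat H_{j(n),n}<X$. As this graph is connected, we get $H_{j(n),n}\in I_a\cap I_b$, and hence $j(n)\le a$. So some value $j$ occurs infinitely often, and $I_j\subseteq I_a\cap I_b$, a contradiction.
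\end{proof}

We prove the other implication and Theorem~\ref{btw} together. From now on we work in one of two settings.
\begin{itemize}
\item[(A)] We assume (W), and call a set of finite graphs \emph{tame} if it excludes some $K_t$ as a minor.
\item[(B)] We assume nothing, and call a set of finite graphs \emph{tame} if it has bounded tree-width.
\end{itemize}
In both, tameness is preserved by taking minors, by adding a bounded number of vertices, and by clique-sums. A set or sequence $\mathcal A$ \emph{dominates} $\mathcal B$ if each member of $\mathcal B$ is a minor of a member of $\mathcal A$.

\begin{lemma}\label{dom}
For every $k$, the sets of $k$-rooted marked graphs with underlying graphs in a fixed tame set are well-quasi-ordered by domination.
\end{lemma}
\begin{proof}
First consider connected graphs without roots or marks. In setting (A) the claim follows from (W). In setting (B), replace each set by the disjoint union of its members and apply Theorem~\ref{Thomas} with a large grid. It now suffices to encode each rooted marked graph $F$ by a connected graph $F^*$, preserving tameness, so that $F_1^*<F_2^*$ implies $F_1<F_2$.

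Suppose our graphs have no $K_t$ minor, and let $s=t+k+4$. Add to $F$ a $(k+1)$st root adjacent to all its vertices. Then attach cliques, each sharing just one vertex with the rest of the graph: two copies of $K_s$ at every vertex, one $K_{s+1}$ at every marked vertex, and one $K_{s+1+i}$ at the $i$th root. This is $F^*$.

Consider a model of $F_1^*$ in $F_2^*$. Each attached clique $Q$ of $F_1^*$ is 2-connected, so its branch sets induce a model of $Q$ in some block of $F_2^*$, its \emph{host}. The host is an attached clique at least as large as $Q$. Distinct cliques have distinct hosts, since $2s-1>s+k+2$. Considering the cliques in decreasing order of size, we see that root cliques are hosted by the corresponding root cliques, and then that each $K_{s+1}$ is hosted by a $K_{s+1}$.

The branch set of a vertex of $F_1$, or of its added root, meets at least two attached cliques of $F_2^*$. It therefore contains the attachment vertex of every attached clique it meets. So restricting the branch sets of $F_1$ to $F_2$ gives a model that respects roots and marks.
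\end{proof}

\section{Moving a minor away from a finite set}\label{frames}

In this section and the next, we fix a tame chain $H_1<H_2<\cdots$ of non-empty finite graphs, and let $I$ be the set of their minors. Call a graph \emph{full} if it has every $H_n$ as a minor. We now show that in a full graph we can find $H_m$ outside any finite set, apart from a bounded number of paths.

A \emph{frame} for $H$ is a finite graph $M$ with a linkage $L\subseteq M$, such that the inner vertices of the paths of $L$ have degree 2 in $M$, and contracting all edges of $L$ leaves a graph with an $H$ minor.

\begin{lemma}\label{frame}
There is $q$ such that for every full graph $G$, every finite $X\subseteq V(G)$ and every $m$, there is a frame $(M,L)$ for $H_m$ in $G$ with at most $q$ paths and $V(M)\cap X\subseteq V(L)$.
\end{lemma}

Two distinct vertices of a graph $J$ are \emph{$m$-separated} if every model of $H_m$ in $J$ has them in two different branch sets. A set $E$ of edges is \emph{$m$-essential} if $J-E$ has no $H_m$ minor. Both properties persist when $m$ increases. The key point is that, by passing to a minor, we can lower $m$ to a constant.

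\begin{lemma}\label{lower}
There is $h$ such that for every $m$ there is $N(m)\ge m$ with the following properties. Let $J\in I$ with $H_{N(m)}<J$.
\begin{itemize}
\item[\rm(a)] If $z,z'$ are $m$-separated in $J$, then $J$ has a model of some $J'>H_m$ in which $z,z'$ lie in the branch sets of two $h$-separated vertices of $J'$.
\item[\rm(b)] If $E$ is an $m$-essential set of edges at a vertex $z$ of $J$, then $J$ has a model of some $J'>H_m$, with $z$ in the branch set of a vertex $w$, such that some $h$-essential set of edges at $w$ in $J'$ has all its branch edges in $E$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to prove the two parts separately. For (a), say that a sequence of 2-rooted graphs $(J_n,z_n,z_n')$ has \emph{level} $m$ if $H_n<J_n\in I$ and $z_n,z'_n$ are $m$-separated for all $n$. By Lemma~\ref{dom}, the sequences that have some level admit a finite basis with respect to domination. Choose $h$ so that all members of this basis have level $h$.

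If no value of $N(m)$ works for some $m$, then we can form a sequence of level $m$ each of whose terms violates the conclusion of (a). It dominates a member of the basis. The $m$th term of that member is then a rooted minor of one of our counterexamples, which is a contradiction.

For (b), argue in the same way with $z$ as the root and the other ends of the edges in $E$ as the marked vertices. If the branch set of a marked vertex $u$ contains the marked vertex $u_0$, we choose $zu_0$ as the branch edge of $wu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{frame}]
Let $c=|V(H_h)|$. We will obtain $q=4c^2$. Set $m_0=\max(m,h)$ and $m_{i+1}=N(m_i)$.

We maintain a model in $G$ of a graph $J\in I$, with trees $T_v$ as branch sets. A \emph{step} replaces $J>H_{m_{i+1}}$ by a minor $J'>H_{m_i}$ and composes the two models. There will be at most $R=|X|^3+|X|$ steps, so we start with $J=H_{m_R}$. Call $v\in V(J)$ \emph{active} if $T_v$ meets $X$. No step increases the number of active vertices. Moreover, as $J'>H_h$, two $h$-separated vertices of $J$ always lie in the branch sets of two $h$-separated vertices of $J'$.

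\smallskip
\emph{Phase 1.} Suppose two active vertices are not $h$-separated. If they are not $m_i$-separated, pass to a model of $H_{m_i}$ witnessing this. Otherwise apply Lemma~\ref{lower}(a). Each such step decreases the number of active vertices, or preserves it and decreases the number of active pairs that are not $h$-separated. After at most $|X|^3$ steps the active vertices are pairwise $h$-separated. Hence there are at most $c$ of them, and no later step puts two of them in one branch set.

\smallskip
\emph{Phase 2.} For every active $v$ and every edge $e$ of $J$ at $v$, choose a \emph{gate} $g(v,e)\in X\cap T_v$ such that the path in $T_v$ from the branch edge of $e$ to $g(v,e)$ contains no other vertex of $X$. For a gate $x\in T_v$, let $E_x$ be the set of edges $e$ at $v$ with $g(v,e)=x$.

Gates are inherited in a step as follows. Let $w$ be an active vertex of $J'$, with branch tree $B_w\subseteq J$, and let $v$ be the unique active vertex in $B_w$. Given an edge $e'$ at $w$, consider the path that enters $B_w$ along the branch edge of $e'$ and continues in $B_w$ to $v$. If $e$ is its last edge, put $g(w,e')=g(v,e)$. This is a valid choice, because the trees $T_u$ with $u\in B_w-v$ avoid $X$. Thus no new gates arise.

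Write $E'_x$ for the new edge sets. By pruning $B_w$ to $v$ and the above paths for the edges $e'\notin E'_x$, we see that $J'-E'_x<J-E_x$. So if $E_x$ is $h$-essential, then so is $E'_x$.

Now suppose that $E_x$ is not $h$-essential for some gate $x$. If it is not $m_i$-essential, pass to $J-E_x$, after which $x$ is no longer a gate. Otherwise apply Lemma~\ref{lower}(b), after which $E'_x$ is $h$-essential. After at most $|X|$ steps, all sets $E_x$ are $h$-essential. A minimal subgraph of $J$ with an $H_h$ minor has maximum degree at most $c$, and it contains an edge of every $E_x$. Hence each $T_v$ contains at most $c$ gates.

\smallskip
\emph{The frame.} Let $v$ be active. If $v$ is isolated, shrink $T_v$ to one vertex and make this a trivial path of $L$. Otherwise, let $S$ be the smallest subtree of $T_v$ containing its gates. Prune $T_v$ to the union of $S$ and the paths from the branch edges to their gates. Now $X\cap T_v\subseteq S$.

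Let $\Gamma$ comprise the gates in $S$ and the vertices of degree at least 3 in $S$. Then $|\Gamma|\le2c$, and $S-\Gamma$ consists of at most $2c$ paths. Add the vertices of $\Gamma$ to $L$ as trivial paths. For each path of $S-\Gamma$ meeting $X$, add its shortest subpath $Q$ containing all its vertices in $X$. Any path in $T_v$ from $Q$ to a gate passes through an end of $Q$, which lies in $X$ and is not a gate. So no path from a branch edge to its gate meets $Q$. Hence the vertices of $Q$ have degree 2 in the union $M$ of the branch trees and branch edges. Since $L$ lies inside the branch trees, $(M,L)$ is the required frame.
\end{proof}

\section{Strips}\label{strips}

We next assemble infinitely many frames into a single minor, and complete the proofs of Theorems~\ref{equiv} and~\ref{btw}.

A \emph{$k$-link} is a finite graph with two possibly overlapping sequences of $k$ distinct vertices, its \emph{entrance} and \emph{exit}, that are joined by $k$ disjoint paths. We view it as a $2k$-rooted graph. Each such system of paths induces a permutation of $\{1,\dots,k\}$, and the link is \emph{straight} if some system induces the identity. Given a graph $A$ on $\{1,\dots,k\}$, we form $AF$ by adding the edges of $A$ to the entrance of $F$. The \emph{strip} $AF_1F_2\cdots$ is obtained from $AF_1,F_2,F_3,\dots$ by identifying the exit of each link with the entrance of the next. Replacing links by links that are their rooted minors yields a minor of the strip. So does omitting straight links, since we can contract their paths.

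The proof of the next lemma applies Theorem~\ref{ULT} to a linkage of minimum cost. This device is familiar from finite graphs; see e.g.\ \cite{GST}.

\begin{lemma}\label{strip}
There is $k_0$ such that every full graph $G$ has a minor $AF_1F_2\cdots$, where the $F_n$ are straight $k$-links for some $k\le k_0$, and $H_n<AF_n$ for all $n$.
\end{lemma}
\begin{proof}
Enumerate $V(G)$, and let $(M_n,L_n)$ be a frame for $H_n$ given by Lemma~\ref{frame} with $X$ the set of the first $n$ vertices. Let $P_n$ be $M_n$ minus the edges and inner vertices of the paths of $L_n$. We pass to subsequences freely. Thus we may index the terminals of $L_n$ by a fixed set of size at most $2q$, and assume that each terminal $t=(t_n)$ is either constant or \emph{escaping}, meaning that the $t_n$ are distinct. Let $D_0$ be the set of constant terminals. Then
\begin{equation}\label{far}
\text{for every finite $Y$, we have $V(P_n)\cap Y\subseteq D_0$ for all large $n$.}
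\end{equation}

For escaping $t$ and finite $Y$, let $C(t_n,Y)$ be the component of $G-Y$ containing $t_n$. By diagonalising, we may assume that its neighbourhood is the same set $N_t(Y)\subseteq Y$ for all large $n$. Let $t(1),t(2),\dots$ run cyclically through the escaping terminals, if there are any. Choose finite sets $Y_1\subseteq Y_2\subseteq\cdots$ exhausting $V(G)$, and non-empty connected sets $C_i\subseteq Y_{i+1}\setminus Y_i$, such that every vertex of $N_{t(i)}(Y_i)$ has a neighbour in $C_i$. Partition $V(G)$ into \emph{parts} $V_1,V_2,\dots$, namely the $C_i$ and singletons.

A \emph{cell} of a linkage $L$ is a component of some $L[V_j]$, and it has \emph{cost} $j$. The cost of $L$ is the total cost of its cells. Replace $L_n$ by a cheapest linkage in $G$ that is equivalent to it and meets $P_n$ only in the terminals. Then $M_n:=P_n\cup L_n$ is still a frame for $H_n$.

We may assume that $(L_n)$ and $(P_n)$ converge, in the sense that each vertex or edge lies in almost all terms or in only finitely many. Call the limits $\Lambda$ and $P$. Then $V(P)=D_0$, and the components of $\Lambda$ are paths, rays or double rays. Say that a component \emph{follows} $t$ if it meets $N_t(Y_i)$ for all large $i$.

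\medskip
\emph{Claim 1. Every component $Q$ of $\Lambda$ avoiding $D_0$ follows some escaping terminal.}

Suppose not. For each escaping $t$, pick $Y^t$ among the $Y_i$ so that $Q$ meets $Y^t$ but avoids $N_t(Y^t)$. Choose $n_0$ so that $C(t_n,Y^t)$ has neighbourhood $N_t(Y^t)$ for all $t$ and $n\ge n_0$. Put
$$Z=D_0\cup\bigcup_tN_t(Y^t),\qquad U=V(G)\setminus\Bigl(Z\cup\bigcup_t\bigcup_{n\ge n_0}C(t_n,Y^t)\Bigr).$$
Then $Q\subseteq U$, the neighbourhood of $U$ lies in the finite set $Z$, and $U$ contains no terminal of $L_n$ for $n\ge n_0$.

There are vertices $u_n\in U\cap L_n$ that eventually leave every finite set. This is clear if $Q$ is infinite. If $Q$ is finite, then an end of $Q$ has degree 2 in $L_n$ for large $n$, and we take its neighbour along an edge not in $\Lambda$.

The edges of $L_n$ with an end in $U$ form paths through $U$ between pairs of vertices of $Z$. For infinitely many $n\ge n_0$ the set of these pairs is the same; let $n_1$ be one such index. For a much larger such $n$, replace these paths of $L_n$ by those of $L_{n_1}$. This is permitted by \eqref{far}. The parts meeting $Z\cup V(L_{n_1})$ contribute a bounded amount to the new cost. Every other part is either disjoint from $U$, and keeps its cells, or contained in $U$, and loses them all. In particular the cell of $u_n$ is lost. Its cost tends to infinity, contradicting the choice of $L_n$.

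\medskip
\emph{Claim 2. Fewer than $K:=w(q)+q+2$ components of $\Lambda$ follow any given $t$.}

Suppose $K$ components do. Choose $K$ of the sets $C_i$ with $t(i)=t$ and $i$ large, so that they avoid $D_0$ and each is adjacent to each of these components. Choose finite subpaths $Q_1,\dots,Q_K$ of the components with the same adjacencies. For large $n$, the $Q_j$ lie in $L_n$ and the chosen $C_i$ avoid $P_n$. Moreover, given any finite set, every subpath of $L_n$ between two different $Q_j$ leaves that set once $n$ is large. For otherwise one such subpath would occur infinitely often, and so lie in $\Lambda$. In particular, no cell meets two of the $Q_j$.

For large $n$, each chosen $C_i$ meets $L_n$. Indeed, two of the $Q_j$ lie on the same path of $L_n$, as $K>q$. If $C_i$ avoided $L_n$, we could shortcut between them through $C_i$. This would add a bounded cost and remove a cell of arbitrarily large cost.

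Fix a large $n$, and partition each chosen $C_i$ into connected sets containing one cell each. In the subgraph of $G$ induced by $L_n$ and the chosen $C_i$, contract these sets and all remaining cells. We obtain a graph $\bar G$ with a spanning linkage $\bar L$. Any linkage equivalent to $\bar L$ lifts to a permitted replacement for $L_n$, whose cost is at most the total cost of the cells corresponding to its vertices. By the choice of $L_n$, it must therefore span $\bar G$. So $\bar G$ has tree-width at most $w(q)$ by Theorem~\ref{ULT}.

On the other hand, the images of the $Q_j$ in $\bar G$ are pairwise disjoint, and so are those of the chosen $C_i$. Hence the images of the sets $Q_j\cup C_i$ form a bramble of order at least $K$. This forces tree-width at least $K-1>w(q)$, and Claim 2 follows.

\medskip
By the two claims, $\Lambda$ has at most $2q(K+1)$ components. Let $D\supseteq D_0$ be the set of vertices of degree less than 2 in $\Lambda$. Call a finite set $Y\subseteq V(G)$ \emph{neat} if it contains $D$ and its neighbours in $\Lambda$, and meets each component of $\Lambda$ in a path, which is non-trivial if the component is infinite. Every finite set lies in a neat one.

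For neat $Y$, let $s(Y)$ list the vertices of $D$, followed by the last vertex in $Y$ towards each end of $\Lambda$, in a fixed order. These vertices are distinct. Their number $k$ does not depend on $Y$, and is at most $k_0:=4q(K+1)$. Suppressing the vertices outside $s(Y)$ turns $P\cup\Lambda[Y]$ into a graph $A$ on $\{1,\dots,k\}$, which is also independent of $Y$. For all large $n$,
\begin{equation}\label{neat}
\begin{gathered}
M_n[Y]=P\cup\Lambda[Y],\quad L_n[Y]=\Lambda[Y],\\
\text{and every edge of $M_n$ leaving $Y$ starts in $s(Y)$.}
\end{gathered}
\end{equation}

Choose neat sets $Z_0\subseteq Z_1\subseteq\cdots$ and indices $n_j\ge j$ such that \eqref{neat} holds for $Z_{j-1}$ and $n_j$, and $V(M_{n_j})\subseteq Z_j$. Let $F_j$ be the subgraph of $G$ induced by $s(Z_{j-1})$ and $Z_j\setminus Z_{j-1}$, with entrance $s(Z_{j-1})$ and exit $s(Z_j)$. It is a straight link, as witnessed by $D$ and the rays of $\Lambda$, and we have $AF_1F_2\cdots<G$. By \eqref{neat}, $AF_j$ contains a graph obtained from $M_{n_j}$ by contracting edges of $L_{n_j}$. Hence $H_j<AF_j$.
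\end{proof}

In order to apply Lemma~\ref{dom} to the links, we have to make them tame. For this we cover the minimum separators by a chain, as in \cite{MOR}.

\begin{lemma}\label{tame}
For each $k$ there is a tame set $\mathcal T_k$ such that every $k$-link $F$ with $H_n<AF$ has a rooted minor $F'$ that is a $k$-link, has its underlying graph in $\mathcal T_k$, and satisfies $H_n<AF'$.
\end{lemma}
\begin{proof}
Let $F'$ be a minimal rooted minor of $F$ that is a $k$-link with $H_n<AF'$, and fix a model of $H_n$ in $AF'$. Let $Z$ be the union of all $k$-sets separating the entrance from the exit in $F'$. Note that $Z$ contains the roots. For $v\notin Z$, the graph $F'-v$ is still a $k$-link by Menger's theorem, and so is any graph obtained from $F'$ by deleting or contracting an edge at $v$. By minimality, $\{v\}$ is a branch set and all edges at $v$ are branch edges. Thus $F'-Z$ is isomorphic to a subgraph of $H_n$.

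Consider the separations $(S,T)$ of $F'$ of order $k$ with the entrance in $S$ and the exit in $T$. By submodularity they form a lattice. Take a maximal chain $(S_i,T_i)$ in it, with the $S_i$ increasing. Every $z\in Z$ lies in some $S_i\cap T_i$. For otherwise $z\in(T_i\setminus S_i)\cap(S_{i+1}\setminus T_{i+1})$ for some $i$. Choosing $(S,T)$ in the lattice with $z\in S\cap T$, we could then extend the chain by
$$\bigl(S_i\cup(S\cap S_{i+1}),\ T_i\cap(T\cup T_{i+1})\bigr).$$
So each set $T_i\cap S_{i+1}$ meets $Z$ only in its two separators. Making all the separators into cliques, we see that $F'$ is contained in a clique-sum of graphs that arise from members of $I$ by adding at most $2k$ vertices. These graphs form a tame set.
\end{proof}

\begin{proposition}\label{one}
There are finitely many full graphs such that every full graph has one of them as a minor.
\end{proposition}
\begin{proof}
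Fix $k\le k_0$, a graph $A$ on $\{1,\dots,k\}$ and a permutation $\pi$ of this set. Consider all sequences $(B_n)$ of $k$-links from $\mathcal T_k$ such that each $B_n$ has a path system inducing $\pi$ and satisfies $H_n<AB_n$. The strip $AB_1B_2\cdots$ of any such sequence is full, because it has $AB_n$ as a minor whenever $k!$ divides $n-1$. By Lemma~\ref{dom}, these sequences have a finite basis under domination. We take the strips of the basis sequences, for the finitely many choices of $k,A,\pi$.

Let $G$ be full. Take $AF_1F_2\cdots<G$ from Lemma~\ref{strip}, and $F'_n<F_n$ from Lemma~\ref{tame}. By Theorem~\ref{GMT}, some subsequence of $(F'_n)$ is a chain whose terms have path systems inducing the same $\pi$. It dominates a basis sequence $(B_j)$. Since it is a chain, there are $n_1<n_2<\cdots$ with $B_j<F'_{n_j}<F_{n_j}$. Omitting all other links $F_n$, which are straight, we obtain $AB_1B_2\cdots<G$.
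\end{proof}

\begin{proof}[Proof of Theorem~\ref{btw}, and that (W) implies (U)]
Let $\cc=\bigcup_n\cc_n$ be UNCOF. Call a chain of finite graphs \emph{unbounded} if it is contained in no $\cc_n$. A graph having all members of an unbounded chain as minors is not in $\cc$. Conversely, if $G\notin\cc$, then $G$ contains one of the finite excluded minors of $\cc_n$ for every $n$. By Theorem~\ref{GMT} a subsequence of these is a chain, which is unbounded because the $\cc_n$ are nested.

For Theorem~\ref{btw} we work in setting (B), and need only consider chains of tree-width at most $w$. By Lemma~\ref{dom}, the unbounded ones have a finite basis under domination. Applying Proposition~\ref{one} to each member of this basis gives a finite list of excluded minors for $\cc$.

If (W) holds, we work in setting (A). Now the set of all unbounded chains has a finite basis. To its tame members we apply Proposition~\ref{one}. For any other member, \eqref{cliques} shows that a graph has all its terms as minors if and only if it has a $K_{<\omega}$ minor. So $\cc$ is good in this case too.
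\end{proof}

\section{Final remarks}

By Theorem~\ref{equiv}, any counterexample to (U) would yield an infinite antichain of minor-closed classes of finite graphs. Our proof that (U) implies (W) uses infinitely many chains at once, so the case of a single chain may be easier than (W).

\begin{problem}
Can Proposition~\ref{one} be proved for every chain of finite graphs without assuming (W)?
\end{problem}

The question from \cite{Geo} whether $\CD$ is good when $\cc$ is good, but not co-finite, is also left open. Our proofs of Lemma~\ref{closed} and of \eqref{petal} both rely on membership in $\cc$ being decided by finite subgraphs.

\end{document}
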